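# The Spectrum of the Integrable Quantum Mappings of KdV Type

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the quantum mappings associated with the lattice KdV equation as unitary operators on Hilbert space. For every period, every real value of the lattice parameters and every nonzero value of the Casimir, we prove that the mapping has an orthonormal basis of stationary states. The exact quantum invariants have strongly commuting self-adjoint extensions, which are diagonal in this basis and have discrete joint spectrum. The proof rests on a commuting family of Hilbert–Schmidt Baxter operators, whose leading singularities are the mappings themselves. It also applies to staircases of arbitrary shape and to inhomogeneous lattice parameters.

## 1. Introduction

Periodic initial value problems for the lattice Korteweg–de Vries (KdV) equation give rise to finite-dimensional integrable mappings, [1]. Their quantization was begun in [2, 3] and developed by Capel and Nijhoff in [4]. With $\hbar=1$, the mapping of period $P$ reads

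$$v'_{2j-1}=v_{2j},\qquad v'_{2j}=v_{2j+1}+\frac{\alpha}{v_{2j}}-\frac{\alpha}{v_{2j+2}},\tag{1.1}$$

where $\alpha$ is real and the hermitian operators $v_j=v_{j+2P}$ obey

$$[v_j,v_k]=i(\delta_{j,k+1}-\delta_{j+1,k}).\tag{1.2}$$

The two Casimirs $\sum v_{2j}$ and $\sum v_{2j-1}$ have the common value $P\epsilon$. For this system, the main result of [4] is that the coefficients in $\lambda$ of

$$\operatorname{tr}\big(V_{2P}\cdots V_1K\big),\qquad V_j=\begin{pmatrix}v_j&1\\ \lambda_j&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&1+i/\lambda\end{pmatrix},\tag{1.3}$$

with $\lambda_{2j}=\lambda$ and $\lambda_{2j+1}=\lambda-\alpha$, commute and are invariant under (1.1).

These are algebraic identities, and they leave the spectral problem open. Each $v_j$ has the whole real line as its spectrum, so the mapping is singular. Furthermore, commuting differential operators need not have commuting self-adjoint extensions. Already for $P=2$ and $\alpha=0$ the invariant is the prolate spheroidal operator on the full line, whose deficiency indices are $(4,4)$. Connes and Moscovici [5] studied a distinguished extension of it with discrete spectrum.

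Later work on (1.1) produced the equations of motion in separated variables, [6], and operator solutions for small periods, [7]. Stationary states for related models with one degree of freedom were considered in [8]. In [6] Field and Nijhoff assume $\epsilon\neq0$, work on a formal level, and explicitly postpone the questions about Hilbert space domains. To our knowledge these questions have remained open for general period.

In this paper we settle them under the same assumption. We show that the unitary operator generating (1.1) has pure point spectrum for every $P\ge 2$, and that the invariants have commuting self-adjoint realizations with discrete joint spectrum. We treat chains of any length $N\geq3$ with $N$ arbitrary real parameters.

Two ideas are taken from earlier work. The first is the use of a Baxter operator as a quantum Bäcklund transformation. It goes back to Pasquier and Gaudin [9], cf. also [10] for a lattice KdV model, [11] for the dressing chain and [12] for the principal series $SL(2,\mathbb R)$ magnet. The second is to obtain self-adjoint realizations from a commuting family of compact operators, as Etingof, Frenkel and Kazhdan [13] did for Gaudin systems. What we add is a Hilbert–Schmidt estimate for the Baxter operators of the KdV chain, and a contour formula that recovers the unitary mapping from them. This formula gives both completeness and discreteness.

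## 2. Quantum Invariants and Generating Operators

Let $N\ge3$, and impose (1.2) with indices modulo $N$. Put

$$Z=\{\zeta\in\mathbb R^N:\zeta_{j+1}=\zeta_{j-1}\ \text{for all }j\},\qquad Y=Z^\perp,\qquad \dim Y=2g,$$

so that $g=\lfloor (N-1)/2\rfloor$. The Casimirs are the operators $\zeta\cdot v$ with $\zeta\in Z$. For each $c\in Z$ we have the irreducible Schrödinger representation on $\mathcal H=L^2(\mathbb R^g)$. In it $\zeta\cdot v=\zeta\cdot c$, and $v_j-c_j$ is a nonzero linear combination of positions and momenta that does not depend on $c$.

We write $\mathcal S\subset\mathcal H$ for the Schwartz space, and take inner products antilinear in the first argument. We call $c$ *regular* if $N$ is odd, or if $N$ is even and $c_0c_1\ne0$. The mappings act in the representation

$$c=(\epsilon,\dots,\epsilon),\qquad \epsilon\neq0\ \text{ if $N$ is even}.\tag{2.1}$$

Other regular values of $c$ serve only as a tool in the proofs. For (2.1) there is a unitary metaplectic operator $S$, preserving $\mathcal S$, with $Sv_jS^{-1}=v_{j+1}$.

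Fix real numbers $\beta_j=\beta_{j+N}$ and define

$$\tau(z)=\sum_lI_lz^l=\sum_{\Omega}\ \prod_{j\in\Omega}(z-\beta_j)\ \Big(\prod_{k\notin\Omega\cup(\Omega+1)}v_k\Big)_{\rm Weyl}.\tag{2.2}$$

The sum runs over all $\Omega\subset\mathbb Z/N$ for which the pairs $\{j,j+1\}$, $j\in\Omega$, are disjoint. The subscript denotes complete symmetrization. The $I_l$ are symmetric on $\mathcal S$, and those with $l\geq g$ are scalars. Classically, (2.2) generates the integrals of the dressing chain, [14].

The invariants (1.3) are the special case

$$N=2P,\qquad\beta_{2j}=0,\qquad\beta_{2j+1}=\alpha,\qquad z=\lambda+i/2.\tag{2.3}$$

Indeed, multiplying out (1.3) gives a sum over the same sets $\Omega$, with the $v_k$ in decreasing order. The pair $\{j,j+1\}$ has weight $\lambda_j$ for $j<N$, and the pair $\{N,1\}$ has weight $\lambda_N+i$. By Wick's theorem, passing to Weyl order adds $\frac12[v_{j+1},v_j]=i/2$ to the former weights and $\frac12[v_N,v_1]=-i/2$ to the latter. All weights thus become $\lambda_j+i/2$.

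With $\beta_{kj}=\beta_k-\beta_j$, the generating operators are the unitaries

$$U_k=|v_{k+1}|^{i\beta_{k,k+1}}\,|v_{k+2}|^{i\beta_{k,k+2}}\cdots|v_{k+N-1}|^{i\beta_{k,k+N-1}}\,S^{-1}.\tag{2.4}$$

Conjugation by $|v_j|^{i\alpha}$ sends $v_{j\pm1}$ to $v_{j\pm1}\pm\alpha/v_j$, cf. [15]. This moves the staircase of initial data across one plaquette. In the case (2.3), therefore,

$$U=U_0^{-1}=\prod_{j=1}^P|v_{2j}|^{i\alpha}\,S\tag{2.5}$$

generates (1.1) through $v'_j=Uv_jU^{-1}$. This is the unitary quantization of [4], with the logarithmic potential read as $\alpha\log|v|$. Other periodic patterns of two values of $\beta_j$ describe staircases of other shapes.

To state the result, put

$$\Delta(z)=\prod_{j=1}^N\Big(z-\beta_j-\frac i2\Big),\qquad C_k=\prod_{j=1}^N2i\,\Gamma(1-i\beta_{kj})\cosh\frac{\pi\beta_{kj}}2\neq0 .$$

**Theorem.** *Let $N\geq3$, let the $\beta_j$ be real, and assume (2.1). Then $\mathcal H$ has an orthonormal basis $\{\psi_n\}$ with the following properties.*

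*(i) $U_k\psi_n=e^{i\vartheta_{k,n}}\psi_n$ for all $k$. In particular, the mapping (2.5) has pure point spectrum.*

*(ii) $I_l\psi_n=E_{l,n}\psi_n$ as tempered distributions, with $E_{l,n}$ real. The diagonal self-adjoint operators $\hat I_l$ with these eigenvalues extend $I_l|_{\mathcal S}$. Their spectral projections commute with one another and with all $U_k$.*

*(iii) The joint spectrum of the $\hat I_l$ is discrete and of finite multiplicity. More precisely,*

$$\sum_n\Big(1+\sum_lE_{l,n}^2\Big)^{-1}<\infty .\tag{2.6}$$

*(iv) For each $n$ there are meromorphic functions $q_n^\nu$, $\nu\in\mathbb Z/2$, with poles only at the points $\beta_j-i(m+\frac12)$, $m=0,1,\dots$, such that, with $E_n(z)=\sum_lE_{l,n}z^l$,*

$$E_n(z)\,q_n^\nu(z)=(-1)^Nq_n^{\nu+1}(z+i)+\Delta(z)\,q_n^{\nu+1}(z-i),\tag{2.7}$$

$$e^{i\vartheta_{k,n}}=C_k^{-1}\lim_{z\to\beta_k-i/2}\Delta(z+i)\,q^0_n(z).\tag{2.8}$$

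The $q_n^\nu$ are the eigenvalues of the Baxter operators constructed below. We shall also see that the $\hat I_l$ are the only self-adjoint extensions commuting with these operators, and that the condition on $\epsilon$ cannot be dropped.

## 3. Baxter Operators

In this section the Baxter operators are defined as sesquilinear forms on $\mathcal S$. We use two standard facts, cf. [16]. First, the matrix elements of $e^{iy\cdot v}$ between vectors of $\mathcal S$ are Schwartz functions of $y\in Y$. Second, the Weyl transform $h\mapsto\int_Yh(y)e^{iy\cdot v}dy$ is a constant multiple of a unitary map from $L^2(Y)$ onto the Hilbert–Schmidt operators, and it maps $\mathcal S(Y)$ onto the operators with Schwartz kernels.

**a) Ordered exponentials.** For $t\in\mathbb R^N$ and $F\in\mathcal S(\mathbb R^N)$ put

$$M(t)=e^{i\theta(t)}e^{it\cdot v},\qquad\theta(t)=\tfrac12\sum_jt_jt_{j+1},\qquad M[F]=\int F(t)M(t)\,dt .$$

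From (1.2) we obtain

$$M(t)M(u)=e^{-i\sum_jt_{j+1}u_j}M(t+u).\tag{3.1}$$

Hence $M[F]M[G]=M[F\star G]$, where $\star$ is convolution twisted by the phase in (3.1). Introduce the operators $a_j=i\,\partial/\partial t_j$ and $b_j=-t_j$. Differentiation of (3.1) gives

$$v_jM[F]=M[(a_j+b_{j-1})F],\qquad M[F]v_j=M[(a_j+b_{j+1})F].\tag{3.2}$$

**b) Homogeneous weights.** Let $c$ be regular and $\phi,\psi\in\mathcal S$. Writing $t=y+\zeta$ with $y\in Y$ and $\zeta\in Z$, we have $\theta(t)=\theta(y)+\theta(\zeta)$. Therefore

$$m(t):=\langle\phi,M(t)\psi\rangle=e^{i\theta(\zeta)+ic\cdot\zeta}\,m_0(y),\qquad m_0\in\mathcal S(Y).\tag{3.3}$$

This function does not decay along $Z$, but averaging over scalings makes it decay. The group $\mathcal A=\{\kappa\in Z:\kappa_j>0\}$ acts on $\mathbb R^N$ by coordinatewise multiplication and preserves $Y$ and $Z$. With Haar measure $d\kappa$ and $\rho\in C_c^\infty(\mathcal A)$, set

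$$m^\rho(t)=\int_{\mathcal A}\rho(\kappa)\,m(\kappa t)\,d\kappa .$$

We claim that *$m^\rho$ belongs to $\mathcal S(\mathbb R^N)$ and depends continuously on $\rho$.*

Put $u=\kappa\zeta$. For odd $N$, the derivative of the phase in (3.3) with respect to $\log\kappa_0$ is $Nu_0(u_0+c_0)$. For $N=2P$ the two logarithmic derivatives are

$$Pu_0(u_1+c_0),\qquad Pu_1(u_0+c_1).$$

In both cases, for large $\zeta$ and $\kappa$ in a compact set, the gradient is bounded below by a positive multiple of $|\zeta|+|\zeta_0\zeta_1|$. To see this for even $N$, suppose that $|u_0|\ge|u_1|$. Use the first derivative if $|u_1|\le|c_0|/2$, and the second otherwise. This is where regularity is needed.

All higher $\kappa$-derivatives of the phase are $O(|\zeta|+|\zeta_0\zeta_1|)$, and those of $m_0(\kappa y)$ are Schwartz in $y$. Repeated integration by parts in $\kappa$ now gives rapid decay. Derivatives in $t$ only introduce polynomial factors and derivatives of $m_0$, so the claim follows.

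Call a tempered distribution $f$ *homogeneous*, with character $\chi$, if $(f,h(\kappa\,\cdot))=\chi(\kappa)(f,h)$ for all $\kappa\in\mathcal A$ and all test functions $h$. For such $f$ we define the form $M[f]$ by

$$(f,m^\rho)=\Big(\int\rho\chi\,d\kappa\Big)\,\langle\phi,M[f]\psi\rangle .\tag{3.4}$$

This is independent of $\rho$, because $(m^\rho)^{\rho'}=(m^{\rho'})^\rho$. We extend it linearly to finite sums of homogeneous distributions. The relations (3.2) remain valid. Indeed,

$$(\partial_jm)^\rho=\partial_j(m^{\rho/\kappa_j}),\qquad (t_jm)^\rho=t_j\,m^{\rho\kappa_j},$$

while $\partial_jf$ and $t_jf$ have the characters $\kappa_j\chi$ and $\chi/\kappa_j$.

We apply this to the locally integrable functions

$$f^\nu_\xi(t)=\prod_{j=1}^N|t_j|^{-1/2-i\xi_j}(\operatorname{sgn}t_j)^\nu,\qquad\operatorname{Im}\xi_j>-\tfrac12 .$$

Use $\rho/\chi$ in place of $\rho$ in (3.4), with a fixed $\rho$ of integral one. This shows that the matrix elements of $M[f^\nu_\xi]$ are holomorphic in $\xi$, and polynomially bounded when $\operatorname{Im}\xi$ ranges over a compact set.

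Moreover, suppose that a Schwartz function is a superposition $F=\int_{\mathbb R^N}\tilde F(\xi')f^\nu_{\xi+\xi'}d\xi'$ with rapidly decreasing $\tilde F$. Then

$$M[F]=\int\tilde F(\xi')\,M[f^\nu_{\xi+\xi'}]\,d\xi' .\tag{3.5}$$

To prove this, pair $F$ with $m^\rho$, use Fubini's theorem and (3.4), and let $\rho\geq0$ shrink to the unit of $\mathcal A$. Both sides converge by dominated convergence.

**c) The Baxter equation.** In the representation (2.1), with $z-\beta=(z-\beta_j)_j$, define for $\operatorname{Im}z>-\frac12$

$$Q^\nu(z)=M[f^\nu_{z-\beta}]\,S^{-1},\qquad D^\nu(z)=M[a_1\cdots a_Nf^\nu_{z-\beta}]\,S^{-1}.\tag{3.6}$$

Carrying out the differentiations gives

$$D^\nu(z)=\Delta(z)\,Q^{\nu+1}(z-i)\qquad\text{for }\operatorname{Im}z>\tfrac12 .\tag{3.7}$$

We now show that, as forms,

$$\tau(z)Q^\nu(z)=(-1)^NQ^{\nu+1}(z+i)+D^\nu(z).\tag{3.8}$$

By (3.2), we have to substitute $v_k=a_k+b_{k-1}$ in (2.2) and apply the result to $f^\nu_{z-\beta}$. On expanding, each uncovered site carries a letter $a$ or $b$. Give each pair $\{j,j+1\}$ with $j\in\Omega$ the letters $ab$. A term is then specified by a cyclic word in $a$ and $b$, together with a subset $\Omega$ of the places where $ab$ occurs.

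Summing over $\Omega$ for a fixed word produces, at each such place, the factor

$$\tfrac12(a_jb_j+b_ja_j)+z-\beta_j=-i\big(t_j\partial_j+\tfrac12\big)+z-\beta_j .$$

This factor commutes with the other factors and annihilates $f^\nu_{z-\beta}$. Only the two constant words survive. They contribute $\prod a_j$ and $\prod b_j$, which proves (3.8).

**d) The mappings as leading singularities.** We have

$$D^1(\beta_k+i/2)=C_kU_k .\tag{3.9}$$

Indeed, the distribution in (3.6) is then the tensor product of the distributions $f_j=i\partial_t(|t|^{-i\beta_{kj}}\operatorname{sgn}t)$. The classical formula

$$\int|t|^{s-1}(\operatorname{sgn}t)^\nu e^{itx}dt=2i^\nu\,\Gamma(s)\cos\frac{\pi(s-\nu)}2\;|x|^{-s}(\operatorname{sgn}x)^\nu\tag{3.10}$$

shows that $f_j$ has the Fourier transform $2i\Gamma(1-i\beta_{kj})\cosh(\pi\beta_{kj}/2)\,|x|^{i\beta_{kj}}$. In particular, $f_k$ is $2i$ times the Dirac mass at zero. For $t_k=0$, eq. (3.1) gives

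$$M(t)=e^{it_{k+1}v_{k+1}}\cdots e^{it_{k+N-1}v_{k+N-1}} .$$

For $j\neq k$, approximate the Fourier transform of $f_j$ boundedly and almost everywhere by Schwartz functions $h_j$. For the approximants, the pairing with $m^\rho$ equals

$$2i\int\rho(\kappa)\,\Big\langle\phi,\prod_{j=k+1}^{k+N-1}h_j(\kappa_jv_j)\,\psi\Big\rangle d\kappa .$$

The distributions converge in $\mathcal S'(\mathbb R^N)$. The operators converge strongly, since each $v_j$ has absolutely continuous spectrum. Comparing the limit with (3.4), where $\chi(\kappa)=\prod\kappa_j^{i\beta_{kj}}$, yields (3.9).

## 4. Compactness and Commutativity

Put $\delta=1/(100N)$. In this section we prove that *for $|\operatorname{Im}z|<\delta$ the forms $Q^\nu(z)$ are given by mutually commuting Hilbert–Schmidt operators, which are holomorphic in $z$, normal for real $z$, and satisfy*

$$\|Q^\nu(z)\|_{HS}\le C(1+|z|)^{2N}.\tag{4.1}$$

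**a) The Hilbert–Schmidt estimate.** Let $c$ be regular and $|\operatorname{Im}\xi_j|<\delta$. For $0<\eta\le1$ consider the Schwartz function

$$F_\eta(t)=\prod_jF_{\eta,j}(t_j)=f^\nu_\xi(t)\exp\Big(-\eta\sum_j\log^2|t_j|\Big).\tag{4.2}$$

It is a Gaussian average of the functions $f^\nu_{\xi+\xi'}$. Hence (3.5) shows that $M[F_\eta]\to M[f^\nu_\xi]$ as forms when $\eta\to0$. We show that the convergence holds in Hilbert–Schmidt norm, locally uniformly in $c$.

For functions of one variable write

$$[F,G](x,p)=\int\overline{F(t)}\,G(t+x)\,e^{ip(t+x/2)}dt .$$

For $\zeta\in Z$ we have $\theta(t+\zeta)-\theta(t)=\sum_j\zeta_{j+1}(t_j+\zeta_j/2)$. The Plancherel formula for the Weyl transform therefore gives

$$\langle M[F_\eta],M[F_{\eta'}]\rangle_{HS}=\text{const}\int_Ze^{ic\cdot\zeta}\,\Phi(\zeta)\,d\zeta,\qquad\Phi(\zeta)=\prod_j[F_{\eta,j},F_{\eta',j}](\zeta_j,\zeta_{j+1}).\tag{4.3}$$

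We first estimate a single factor. Suppose that $|F|+|tF'|\le L|t|^{-\sigma}$, and likewise for $G$, where $|\sigma-\frac12|\le\delta$. With $\omega(x)=\max(|x|,|x|^{-1})$ we then have

$$|[F,G](x,p)|\le CL^2\,\big(\omega(x)\omega(p)\big)^{4\delta}\,(1+|xp|)^{-1/2}.\tag{4.4}$$

To prove this, substitute $t\to xt$ and put $r=xp$. The integral becomes $|x|^{1-2\sigma}\int h(t)e^{ir(t+1/2)}dt$, where

$$|h(t)|+d(t)\,|h'(t)|\le3L^2|t(t+1)|^{-\sigma},\qquad d(t)=\min(|t|,|t+1|).$$

Estimate directly on the set $d(t)\le1/|r|$, and integrate by parts once on its complement. The integral of $h(t)e^{irt}$ is then $O(L^2|r|^{\sigma-1})$ for $|r|\ge1$, and $O(L^2|r|^{-2\delta})$ for $|r|\le1$. This implies (4.4).

We also need the scaling identity

$$(x\partial_x-p\partial_p)[F,G]=[\mathcal DF,G]+[F,\mathcal DG],\qquad\mathcal D=t\partial_t+\tfrac12 .\tag{4.5}$$

Both $F_{\eta,j}$ and $\mathcal DF_{\eta,j}$ satisfy the hypothesis of (4.4) with $L=C(1+|\xi|)^2$, uniformly in $\eta$. They converge pointwise, together with their derivatives, as $\eta\to0$. Dominated convergence in the split integral thus shows that their brackets have limits as $\eta,\eta'\to0$, whenever $xp\ne0$.

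For odd $N$, the integrand in (4.3) is bounded by the integrable function

$$CL^{2N}\omega(\zeta_0)^{2/25}(1+\zeta_0^2)^{-N/2}.$$

For even $N$ we have to use the oscillation. Put

$$r=\zeta_0\zeta_1,\qquad X=\zeta_0\partial_{\zeta_0}-\zeta_1\partial_{\zeta_1},\qquad\ell=X(c\cdot\zeta).$$

Then $X\ell=c\cdot\zeta$ and $(c\cdot\zeta)^2=\ell^2+N^2c_0c_1r$. The field $X$ has zero divergence, and $(1-i\ell X)e^{ic\cdot\zeta}=(1+\ell^2)e^{ic\cdot\zeta}$. Integrating by parts, we may therefore replace $\Phi$ in (4.3) by

$$\frac{\Phi}{1+\ell^2}+iX\Big(\frac{\ell\,\Phi}{1+\ell^2}\Big).$$

The modulus of this expression is at most $C(1+|r|)^{1/2}(1+|\ell|)^{-1}(|\Phi|+|X\Phi|)$. Since $c_0c_1\neq0$, we have $1+|\zeta|\le C(1+|\ell|)(1+|r|)^{1/2}$. Consequently

$$(1+|\ell|)^{-1}\le C(1+|r|)^{1/4}(1+|\zeta|)^{-1/2}.$$

Using (4.4), (4.5) and $N\ge4$, we arrive at the majorant

$$CL^{2N}\,(1+|\zeta|)^{-1/2}\,(1+|r|)^{-5/4}\,\big(\omega(\zeta_0)\omega(\zeta_1)\big)^{1/25},$$

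which holds locally uniformly in $c$. It is integrable on bounded sets. On the region $|\zeta_0|\ge\max(1,|\zeta_1|)$, use the coordinates $\zeta_0,r$ and the inequality $\omega(\zeta_1)\le|\zeta_0|\omega(r)$. The integral over this region is bounded by a multiple of

$$\int_1^\infty\zeta_0^{-3/2+2/25}d\zeta_0\int_{\mathbb R}(1+|r|)^{-5/4}\omega(r)^{1/25}dr<\infty .$$

The remaining region follows by symmetry.

For both parities, then, (4.3) has a limit as $\eta,\eta'\to0$, locally uniformly in $c$. Hence $M[F_\eta]$ is Cauchy in Hilbert–Schmidt norm. Its limit $M[f^\nu_\xi]$ is continuous in $c$ and has norm at most $CL^N$, which gives (4.1). Holomorphy in $z$ follows from this bound and the holomorphy of the matrix elements.

**b) Commutativity.** By analyticity it is enough to take $-\delta<\operatorname{Im}z,\operatorname{Im}w<0$. Put $f=f^\nu_{z-\beta}$ and $f'=f^{\nu'}_{w-\beta'}$, where $\beta'_j=\beta_{j+1}$. Then

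$$Q^\nu(z)\,Q^{\nu'}(w)=M[f]\,M[f']\,S^{-2}.\tag{4.6}$$

We now let $c$ vary. Let $h(c)$ be smooth, with compact support in the regular set. By (3.3), the function $\Psi(t)=\int h(c)\langle\phi,M(t)\psi\rangle dc$ is Schwartz. Applying (3.1) to the approximants (4.2) and passing to the limit, we find

$$\int h(c)\,\langle\phi,M[f]M[f']\psi\rangle\,dc=\iint f(t)f'(u)\,e^{-i\sum_jt_{j+1}u_j}\,\Psi(t+u)\,dt\,du .\tag{4.7}$$

The limit on the left is justified by part a). On the right, dominated convergence applies because

$$\int|t|^{-\sigma}|x-t|^{-\sigma'}dt=C|x|^{1-\sigma-\sigma'}$$

is locally integrable and tempered for $\frac12<\sigma,\sigma'<1$.

Write $x_j=t_j+u_j$, $r_j=t_{j+1}u_j$, $\Pi t=\prod t_j$ and $\Pi u=\prod u_j$. The integrand in (4.7) is a function of $(x,r)$ multiplied by

$$|\Pi t|^{-1/2-iz}(\operatorname{sgn}\Pi t)^\nu\;|\Pi u|^{-1/2-iw}(\operatorname{sgn}\Pi u)^{\nu'} .$$

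There is a birational involution which fixes $x$ and $r$, exchanges $\Pi t$ and $\Pi u$, and preserves Lebesgue measure. It is the geometric $R$-matrix of [17]. For completeness we derive these properties.

The equations defining $x$ and $r$ can be written as

$$\begin{pmatrix}0&r_j\\-1&x_j\end{pmatrix}\begin{pmatrix}t_j\\1\end{pmatrix}=u_j\begin{pmatrix}t_{j+1}\\1\end{pmatrix}.$$

The product of these matrices over a period has the eigenvalue $\Pi u$ and the determinant $\Pi t\,\Pi u$. Its other eigenvalue is therefore $\Pi t$. Outside a proper algebraic subset, the two eigenvalues are distinct and nonzero, and no cyclic product has the eigenvector $(1,0)^T$. The last assertion holds because the lower left entries are nonzero polynomials, as one sees at $u=0$.

The second eigenvector thus gives a second solution $(\tilde t,\tilde u)$ with the same $x$ and $r$, and with $\Pi\tilde u=\Pi t$, $\Pi\tilde t=\Pi u$. At fixed $x$, the Jacobian of $t\mapsto r$ is $\pm(\Pi t-\Pi u)$. Its modulus is the same at both solutions, so the involution preserves the measure.

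It follows that (4.7) is symmetric under $(z,\nu)\leftrightarrow(w,\nu')$. Since $h$ is arbitrary and the operators are continuous in $c$, the same is true of (4.6).

**c) Adjoints.** For Schwartz $F$ put $B[F]=M[F]S^{-1}$. By (3.2),

$$v_jB[F]=B[(a_j+b_{j-1})F],\qquad B[F]v_j=B[(b_j+a_{j-1})F].$$

By (3.1), these relations also hold in exponentiated form. The antiunitary involution

$$(JF)(t)=(2\pi)^{-N/2}\int\overline{F(u)}\,e^{it\cdot u}du$$

interchanges $a_j$ and $b_j$. Consequently the linear map $\tilde M[F]=B[JF]^*S$ obeys the same exponentiated relations (3.2) as $M$ does. Integrating them gives

$$M[G]\,\tilde M[F]=\tilde M[G\star F]=\tilde M[G]\,M[F].$$

Choose $G$ such that $M[G]$ is the projection $p_\phi$ onto a unit vector $\phi\in\mathcal S$. Taking $F=G$ shows that $\tilde M[G]$ commutes with $p_\phi$. Therefore $p_\phi\tilde M[F]=\mu\,p_\phi M[F]$ for all $F$, with a scalar $\mu$. Linearity in $\phi$ shows that $\mu$ does not depend on $\phi$. Hence $\tilde M=\mu M$, that is, $B[F]^*=\mu B[JF]$. Clearly $\mu\neq0$.

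For real $\xi$, eq. (3.10) gives $Jf^\nu_\xi=\prod_j\gamma_\nu(\xi_j)\,f^\nu_\xi$, where

$$\gamma_\nu(x)=i^\nu\sqrt{2/\pi}\;\Gamma(\tfrac12+ix)\cos\tfrac\pi2(\tfrac12+ix-\nu),\qquad\gamma_{\nu+1}(x-i)=-(x-\tfrac i2)\,\gamma_\nu(x).\tag{4.8}$$

These functions have modulus one on the real axis. Applying (3.5) to $F_\eta$ and $JF_\eta$, and letting $\eta\to0$, we conclude that

$$Q^\nu(x)^*=\mu\prod_j\gamma_\nu(x-\beta_j)\;Q^\nu(x),\qquad x\in\mathbb R.\tag{4.9}$$

In particular, $Q^\nu(x)$ is normal.

## 5. The Spectrum of the KdV Mappings

The shifts in the Baxter equation lead out of the strip in which (4.1) holds. We first overcome this difficulty, and then prove the theorem.

**a) The contour formula.** For $\phi,\psi\in\mathcal S$ write (3.8) as $H=A+D$, where

$$H(z)=\langle\tau(\bar z)\phi,Q^\nu(z)\psi\rangle,\quad A(z)=(-1)^N\langle\phi,Q^{\nu+1}(z+i)\psi\rangle,\quad D(z)=\langle\phi,D^\nu(z)\psi\rangle .$$

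The function $A$ is holomorphic for $\operatorname{Im}z>-\frac32$, and $H$ and $D$ are holomorphic for $\operatorname{Im}z>-\frac12$. All three grow at most polynomially in closed horizontal strips. Put

$$k_w(z)=\frac{e^{-(z-w)^2}}{2\pi i(z-w)} .$$

For $|y|<\delta$, Cauchy's theorem gives

$$\int_{\mathbb R+iy}Hk_w\,dz-\int_{\mathbb R-i}Ak_w\,dz-\int_{\mathbb R+i}Dk_w\,dz=\begin{cases}D(w),&y<\operatorname{Im}w<1,\\-A(w),&-1<\operatorname{Im}w<y.\end{cases}\tag{5.1}$$

By (3.7), every Baxter operator on the left is evaluated in the strip where (4.1) holds. The left side is therefore continuous in $\psi\in\mathcal H$, locally uniformly for $w$ off the three lines. Near $\operatorname{Im}w=1$ the function $D$ is controlled directly by (4.1), and so is $A$ near $\operatorname{Im}w=-1$.

Now approximate any $\psi\in\mathcal H$ by Schwartz vectors. The functions $D$ and $A$ converge to holomorphic functions on the strips

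$$-\delta<\operatorname{Im}w<1+\delta\qquad\text{and}\qquad-1-\delta<\operatorname{Im}w<\delta,\tag{5.2}$$

respectively. The identity $H=A+D$ persists on the overlap.

Next take $y=0$, $\nu=1$ and $w=\beta_k+i/2$ in (5.1). By (3.9),

$$\langle\phi,U_k\psi\rangle=\langle\phi,R\psi\rangle+\sum_l\langle I_l\phi,R_l\psi\rangle,\qquad\phi\in\mathcal S,\ \psi\in\mathcal H .\tag{5.3}$$

Here $R$ and $R_l$ are integrals of $Q^0(x)$ and $Q^1(x)$ over the real axis, against functions with Gaussian decay. By (4.1) they are Hilbert–Schmidt operators.

**b) Proof of the theorem.** Suppose that $Q^\nu(x)\psi=0$ for both $\nu$ and all real $x$. Then (5.3) gives $U_k\psi=0$, so $\psi=0$. The $Q^\nu(x)$ are thus commuting compact normal operators with trivial common kernel. By the spectral theorem, $\mathcal H$ is the orthogonal sum of their joint eigenspaces, and each of these has finite dimension. Choose an orthonormal basis with

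$$Q^\nu(z)\psi_n=q_n^\nu(z)\psi_n .$$

By analyticity this equation holds throughout $|\operatorname{Im}z|<\delta$.

Apply part a) with $\psi=\psi_n$, first for a $\phi$ with $\langle\phi,\psi_n\rangle\ne0$. It shows that $\Delta(w)q_n^{\nu+1}(w-i)$ and $q_n^{\nu+1}(w+i)$ continue holomorphically to the respective strips (5.2). By uniqueness of continuation, the identity $H=A+D$ then becomes, for every $\phi\in\mathcal S$ and $|\operatorname{Im}z|<\delta$,

$$q_n^\nu(z)\,\langle\tau(\bar z)\phi,\psi_n\rangle=\big[(-1)^Nq_n^{\nu+1}(z+i)+\Delta(z)q_n^{\nu+1}(z-i)\big]\langle\phi,\psi_n\rangle .$$

At least one of $q_n^0,q_n^1$ is not identically zero. So the distribution $\tau(z)\psi_n$ is a multiple of $\psi_n$ for infinitely many $z$. As $\tau$ is a polynomial in $z$, it follows that $I_l\psi_n=E_{l,n}\psi_n$ for every $l$, and that (2.7) holds.

Equation (2.7) continues the $q_n^\nu$ step by step to the whole plane. In the upward direction no poles arise, because $\Delta(z)q_n^{\nu+1}(z-i)$ is holomorphic there. In the downward direction one divides by $\Delta$, which can produce only the poles listed in (iv).

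To see that the eigenvalues are real, continue (4.9) to

$$\overline{q_n^\nu(\bar z)}=\mu\prod_j\gamma_\nu(z-\beta_j)\;q_n^\nu(z).$$

Insert this into the complex conjugate of (2.7), and use the recursion in (4.8). The two terms on the right are interchanged. We recover (2.7) with $\overline{E_n(\bar z)}$ in place of $E_n(z)$, so all $E_{l,n}$ are real.

The diagonal operator $\hat I_l$ is therefore self-adjoint on its maximal domain. For $\phi\in\mathcal S$ we have $\langle\psi_n,I_l\phi\rangle=E_{l,n}\langle\psi_n,\phi\rangle$. Parseval's identity then shows that $\phi$ lies in this domain and that $\hat I_l\phi=I_l\phi$.

The vector $\psi_n$ is an eigenvector of $R$ and of each $R_l$. By (5.3) it is thus an eigenvector of $U_k$, and (3.9) identifies the eigenvalue as (2.8). This proves (i), (ii) and (iv).

Since this eigenvalue has modulus one, (5.3) also gives

$$1\le\|R\psi_n\|+\sum_l|E_{l,n}|\,\|R_l\psi_n\| .$$

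By the Cauchy–Schwarz inequality,

$$\sum_n\Big(1+\sum_lE_{l,n}^2\Big)^{-1}\le\|R\|_{HS}^2+\sum_l\|R_l\|_{HS}^2<\infty .$$

This is (iii), and the proof is complete. ∎

The extensions $\hat I_l$ are canonical in the following sense. Suppose that the resolvent of some self-adjoint extension of $I_l|_{\mathcal S}$ commutes with all $Q^\nu(x)$. It then maps each finite-dimensional joint eigenspace onto itself, so every $\psi_n$ lies in the domain of the extension. On its domain the extension acts as the differential operator $I_l$. Hence it coincides with $\hat I_l$.

**c) The McMillan mapping.** As an illustration take $P=2$, with

$$v_0=\epsilon+x,\qquad v_2=\epsilon-x,\qquad v_1=\epsilon+p,\qquad v_3=\epsilon-p,\qquad p=i\,d/dx .$$

Then $S$ is a Fourier transform, and

$$U=|\epsilon^2-x^2|^{i\alpha}S,\qquad I_0=\big((\epsilon^2-x^2)(\epsilon^2-p^2)+2\alpha xp\big)_{\rm Weyl}+\text{const}.$$

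For $\epsilon\neq0$, the theorem provides a self-adjoint realization of $I_0$ which commutes with $U$ and has Hilbert–Schmidt resolvent. At $\alpha=0$ this is a realization of the prolate operator of [5].

For $\epsilon=0$ the situation is different. By (3.10), the operator $U^2$ multiplies $|x|^{-1/2+i\xi}(\operatorname{sgn}x)^\nu$ by a constant times $\gamma_\nu(\xi)\gamma_\nu(2\alpha-\xi)$. If $\alpha\ne0$, this function has a pole on the imaginary axis, so it is a nonconstant analytic function of the real variable $\xi$. The Mellin transform then shows that $U^2$ has purely absolutely continuous spectrum. The condition on $\epsilon$ in (2.1) can therefore not be omitted.

We have shown that every joint eigenstate $\psi_n$ gives a solution of the Baxter equation (2.7), and that this solution determines its eigenphases through (2.8). We have not characterized which solutions occur, nor shown that the joint spectrum of the Baxter operators is simple. The separated variables of [6] seem the natural tool for both questions.

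## References

1. V.G. Papageorgiou, F.W. Nijhoff and H.W. Capel, *Integrable Mappings and Nonlinear Integrable Lattice Equations*, Phys. Lett. **147A** (1990), 106–114.
2. F.W. Nijhoff, H.W. Capel and V.G. Papageorgiou, *Integrable Quantum Mappings*, Phys. Rev. **A46** (1992), 2155–2158.
3. G.R.W. Quispel and F.W. Nijhoff, *Integrable Two-dimensional Quantum Mappings*, Phys. Lett. **161A**, 419–422.
4. H.W. Capel and F.W. Nijhoff, *Integrable Quantum Mappings*, arXiv:solv-int/9409001 (1994).
5. A. Connes and H. Moscovici, *Prolate Spheroidal Operator and Zeta*, arXiv:2112.05500 (2021).
6. C.M. Field and F.W. Nijhoff, *Quantum Discrete Dubrovin Equations*, arXiv:nlin/0406040 (2004).
7. C.M. Field, F.W. Nijhoff and H.W. Capel, *Exact Solutions of Quantum Mappings from the Lattice KdV as Multi-dimensional Operator Difference Equations*, J. Phys. **A38** (2005), 9503–9527.
8. C.M. Field and F.W. Nijhoff, *Time-sliced Path Integrals with Stationary States*, arXiv:nlin/0604046 (2006).
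9. V. Pasquier and M. Gaudin, *The Periodic Toda Chain and a Matrix Generalization of the Bessel Function Recursion Relations*, J. Phys. **A25** (1992), 5243–5252.
10. A.Yu. Volkov, *Quantum Lattice KdV Equation*, arXiv:hep-th/9509024 (1995).
11. O. Lipan and C. Rasinariu, *Baxter T-Q Equation for Shape Invariant Potentials. The Finite-gap Potentials Case*, J. Math. Phys. **43** (2002), 847–865.
12. M. Kirch and A.N. Manashov, *Noncompact SL(2,R) Spin Chain*, JHEP **06** (2004), 035.
13. P. Etingof, E. Frenkel and D. Kazhdan, *Analytic Langlands Correspondence for PGL(2) on $\mathbb P^1$ with Parabolic Structures over Local Fields*, arXiv:2106.05243 (2021).
14. A.P. Veselov and A.B. Shabat, *Dressing Chains and the Spectral Theory of the Schrödinger Operator*, Funct. Anal. Appl. **27** (1993), 81–96; V.E. Adler, *Recuttings of Polygons*, ibid., 141–143.
15. G. Kuroki, *Quantum Groups and Quantization of Weyl Group Symmetries of Painlevé Systems*, arXiv:0808.2604 (2008).
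16. G.B. Folland, *Harmonic Analysis in Phase Space*, Princeton Univ. Press, 1989.
17. Y. Yamada, *A Birational Representation of Weyl Group, Combinatorial R-matrix and Discrete Toda Equation*, in Physics and Combinatorics 2000, World Scientific, 2001, pp. 305–319; T. Lam and P. Pylyavskyy, *Total Positivity in Loop Groups, I: Whirls and Curls*, Adv. Math. **230** (2012), 1222–1271.
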